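\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Per}{\mathbf{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The stable algebra of a Wieler solenoid: a short proof]{A short proof of the inductive limit theorem for the stable algebra of a Wieler solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Deeley and Yashinski presents the stable algebra of an irreducible Wieler solenoid as a stationary inductive limit. The building block is a $C^*$-stable Fell algebra whose spectrum is compact and whose Dixmier--Douady invariant vanishes. We give a short proof, with the same building block and the same connecting map. The underlying groupoid is obtained as the interior of the relation ``same zeroth coordinate''. Compactness of the spectrum comes from total boundedness, and $C^*$-stability comes from applying the connecting map repeatedly to one element of square zero. No reduction to the mixing case is needed.
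\end{abstract}

\maketitle

\section*{Introduction}

Williams \cite{Wil} described expanding attractors as inverse limits of branched manifolds. Wieler \cite{Wie} carried this description over to the Smale spaces of Ruelle \cite{Rue}: an irreducible Smale space with totally disconnected stable sets is conjugate to the inverse limit $X=\varprojlim(Y,g)$ of a map satisfying two metric axioms. Such inverse limits are called Wieler solenoids.

Each Smale space $(X,\varphi)$ has a stable $C^*$-algebra \cite{Put,PutSpi}. To define it, one chooses a finite non-empty invariant set $\Per$ and restricts stable equivalence to the unstable set $X^u(\Per)$. The result is an \'etale groupoid $G^s(\Per)$, and the stable algebra is $C^*(G^s(\Per))$. For particular classes of solenoids, inductive limit descriptions go back to Gon\c{c}alves \cite{Gon}, Renault \cite{Ren}, Thomsen \cite{Tho} and Yi \cite{Yi}. Deeley and Yashinski \cite{DY} treated all irreducible Wieler solenoids. They constructed an open subgroupoid $G_0(\Per)\subseteq G^s(\Per)$ and an endomorphism $\psi$ of $C^*(G_0(\Per))$, induced by $\varphi$, for which the following holds.

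\begin{theorem}[Deeley--Yashinski]\label{Main}
Let $(X,\varphi)$ be an infinite irreducible Wieler solenoid. Then
\[
C^*(G^s(\Per))\cong\varinjlim\,(C^*(G_0(\Per)),\psi).
\]
The algebra $C^*(G_0(\Per))$ is a $C^*$-stable Fell algebra, its spectrum is compact and locally Hausdorff, and its Dixmier--Douady invariant is trivial.
\end{theorem}

Here $A$ is called $C^*$-stable if $A\cong A\otimes\K$. That $X$ is infinite is a standing assumption in \cite{DY}. Later work on this Fell algebra, such as \cite{DEGY}, takes the theorem from \cite{DY}, and we know of no other proof in this generality. The proof given here rests on three observations.

First, $G_0(\Per)$ is the \emph{interior} in $G^s(\Per)$ of the relation $x_0=y_0$. In \cite{DY} it is defined by comparing the images in $Y$ of local unstable sets, and symmetry, transitivity and openness are then verified one at a time. For an interior these properties are automatic. Everything else follows because the relation $x_0=y_0$ lies between the local stable relation and one of its preimages under the dynamics.

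Second, $X^u(\Per)$ is totally bounded in the metric of $X$. Bracketing with a finite net moves every point into one compact set without changing its $G_0(\Per)$-class, so the spectrum is compact. This replaces \cite[Lemmas 4.9 and 4.10, Proposition 4.12]{DY}, where mixing is used to map a bounded part of $X^u(\Per)$ onto $Y$.

Third, $C^*$-stability can be read off near the finite set $\Per$. There is a function $w\in C_c(G_0(\Per))$ with $w^2=0$ and $w^*w=1$ near $\Per$, and the functions $\psi^n(w)$ have the same properties on larger and larger sets. The device of expanding a bisection from a neighborhood of $\Per$ is borrowed from \cite[Theorem A.2]{DY}, where it is applied to $G^s(\Per)$. Our point is that the expansion never leaves $G_0(\Per)$. This replaces the proof that all classes are infinite, the inductive choice of disjoint bisections and the partition of unity in \cite[Proposition 3.13 and Theorem A.4]{DY}.

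Beyond the basic theory of Smale spaces and \'etale groupoids, we quote Wieler's theorem that $X$ is a Smale space and two general results on $C^*$-algebras, one from \cite{CHR} and one from \cite{HR}. All three play the same role in \cite{DY}. We use no result of \cite{DY}, and we do not need Smale's decomposition theorem.

Sections \ref{SecSmale} and \ref{SecWieler} give the background on Smale spaces and Wieler solenoids. Section \ref{SecLimit} constructs the inductive limit and checks that our groupoid is the one in \cite{DY}. Section \ref{SecQuotient} treats its orbit space, and Section \ref{SecStructure} assembles the proof of Theorem \ref{Main}. The appendix proves $C^*$-stability and is the only place where irreducibility is used.

\section{Smale spaces}\label{SecSmale}

\begin{definition}
A \emph{Smale space} consists of a compact metric space $(X,d)$, a homeomorphism $\varphi$ of $X$, constants $\epsilon_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$, defined for $d(x,y)\le\epsilon_X$. The identities
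\[
[x,x]=x,\quad [x,[y,z]]=[x,z],\quad [[x,y],z]=[x,z],\quad \varphi[x,y]=[\varphi x,\varphi y]
\]
must hold whenever they make sense. In addition, $d(\varphi x,\varphi y)\le\lambda d(x,y)$ if $[x,y]=y$, and $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$ if $[x,y]=x$.
\end{definition}

We write $x\sim_s y$ if $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$, and $x\sim_u y$ if this holds as $n\to-\infty$. For $Q\subseteq X$, the sets $X^s(Q)$ and $X^u(Q)$ are the unions of the $\sim_s$-classes and of the $\sim_u$-classes that meet $Q$. For $0<\epsilon\le\epsilon_X/2$ put
\begin{align*}
X^s(x,\epsilon)&=\{y\mid d(x,y)<\epsilon,\ [x,y]=y\},\\
X^u(x,\epsilon)&=\{y\mid d(x,y)<\epsilon,\ [y,x]=y\}.
\end{align*}
We use three standard consequences of the axioms; see \cite{Put,Rue}.
\begin{itemize}
\item[(S1)] The relations $y\in X^s(x,\epsilon)$ and $y\in X^u(x,\epsilon)$ are symmetric, and
\[
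\varphi(X^s(x,\epsilon))\subseteq X^s(\varphi x,\lambda\epsilon),\qquad
\varphi^{-1}(X^u(x,\epsilon))\subseteq X^u(\varphi^{-1}x,\lambda\epsilon).
\]
\item[(S2)] The set $X^s(x,\epsilon)\cap X^u(y,\epsilon)$ is either empty or $\{[x,y]\}$. There is $\delta(\epsilon)\in(0,\epsilon]$ such that it is non-empty whenever $d(x,y)<\delta(\epsilon)$.
\item[(S3)] If $d(\varphi^nx,\varphi^ny)<\delta(\epsilon)$ for all $n\ge0$, then $y\in X^s(x,\epsilon)$. If this holds for all $n\le0$, then $y\in X^u(x,\epsilon)$.
\end{itemize}
(For (S3), note that $\varphi^n[x,y]=[\varphi^nx,\varphi^ny]\in X^u(\varphi^ny,\epsilon)$ for all $n\ge0$. Hence $d([x,y],y)\le\lambda^n\epsilon$ for all $n$, and $y=[x,y]$. The second half is symmetric.)

Fix a finite non-empty $\varphi$-invariant set $\Per\subseteq X$. The sets $X^u(x,\epsilon)$ with $x\in X^u(\Per)$ form a base of relatively compact open sets for a second countable Hausdorff topology on $X^u(\Per)$. We always use this topology, which is finer than the one given by $d$. The \emph{stable groupoid} is
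\[
G^s(\Per)=\{(x,y)\in X^u(\Per)\times X^u(\Per)\mid x\sim_s y\},\qquad r(x,y)=x,\quad s(x,y)=y.
\]
It is topologized as in \cite{PutSpi}. Given $(x,y)\in G^s(\Per)$, take any $k\ge0$ with $\varphi^kx\in X^s(\varphi^ky,\epsilon_X/2)$. Then the graphs
\begin{equation}\label{holonomy}
\bigl\{\bigl(\varphi^{-k}[\varphi^kz,\varphi^kx],\,z\bigr)\bigm| z\in X^u(y,\eta)\bigr\},\qquad \eta>0\text{ small},
\end{equation}
form a neighborhood base at $(x,y)$. This makes $G^s(\Per)$ a second countable, locally compact, Hausdorff, \'etale groupoid with unit space $X^u(\Per)$, and $\Phi=\varphi\times\varphi$ is an automorphism of it.

In an \'etale groupoid the unit space is open, and $r$, $s$, inversion and multiplication are open maps. The open \emph{bisections}, that is, the open sets on which $r$ and $s$ are injective, form a base. See \cite{Sims} for these facts. We write $C^*(\cdot)$ for the reduced groupoid $C^*$-algebra; by Remark \ref{FullReduced}, the full algebra is the same in all our cases.

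\begin{lemma}\label{LocalRelation}
For $0<\epsilon\le\epsilon_X/2$, the local stable relation
\[
D_\epsilon=\{(x,y)\in X^u(\Per)\times X^u(\Per)\mid x\in X^s(y,\epsilon)\}
\]
is open in $G^s(\Per)$, and the groupoid and product topologies agree on it. Moreover, $G^s(\Per)=\bigcup_{k\ge0}\Phi^{-k}(D_\epsilon)$.
\end{lemma}

\begin{proof}
Let $(x,y)\in D_\epsilon$, so that $[y,x]=x$. For $z$ near $y$, continuity of the bracket puts $[z,x]$ in $X^s(z,\epsilon)\cap X^u(x,\epsilon)$, and by (S2) it is the only point there. So for $k=0$ and small $\eta$, the graph \eqref{holonomy} equals
\[
D_\epsilon\cap\bigl(X^u(x,\epsilon)\times X^u(y,\eta)\bigr).
\]
Thus these basic neighborhoods lie in $D_\epsilon$ and are relatively open for the product topology. Conversely, the groupoid topology is finer than the product topology because $r$ and $s$ are continuous. The last assertion follows from (S3).
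\end{proof}

\section{Wieler solenoids}\label{SecWieler}

\begin{definition}
Let $g$ be a continuous surjection of a compact metric space $(Y,d_Y)$ onto itself. \emph{Wieler's axioms} ask for constants $\beta>0$ and $0<\gamma<1$ and an integer $K\ge1$ with the following properties, where $B$ denotes a closed ball.
\begin{description}
\item[Axiom 1] $d_Y(g^Ka,g^Kb)\le\gamma^Kd_Y(g^{2K}a,g^{2K}b)$ whenever $d_Y(a,b)\le\beta$.
\item[Axiom 2] $g^K(B(g^Ka,\rho))\subseteq g^{2K}(B(a,\gamma\rho))$ for all $a\in Y$ and $0<\rho\le\beta$.
\end{description}
The associated \emph{Wieler solenoid} is
\[
X=\{x=(x_n)_{n\ge0}\in Y^{\N}\mid g(x_{n+1})=x_n\},\qquad \varphi(x)=(g(x_0),x_0,x_1,\ldots).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem A]{Wie}}]
A Wieler solenoid is a Smale space for a metric $d$ that induces the product topology.
\end{theorem}

From now on $(X,\varphi)$ is a Wieler solenoid. The next lemma is a weak form of Wieler's description of the local stable sets \cite[Lemma 3.1]{Wie}, and the first half of the proof is hers.

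\begin{lemma}\label{Sandwich}
There are $0<\epsilon\le\epsilon_X/2$ and $L\in\N$ such that, for all $x,y\in X$,
\[
x\in X^s(y,\epsilon)\quad\Longrightarrow\quad x_0=y_0\quad\Longrightarrow\quad\varphi^Lx\in X^s(\varphi^Ly,\epsilon).
\]
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that $d(x,y)<\epsilon$ implies $d_Y(x_K,y_K)\le\beta$. If $x\in X^s(y,\epsilon)$, then (S1) gives $d_Y(g^nx_K,g^ny_K)\le\beta$ for all $n\ge0$. By Axiom 1, the numbers $t_n=d_Y(g^nx_0,g^ny_0)$ satisfy $t_n\le\gamma^Kt_{n+K}$. Hence $t_0\le\gamma^{mK}\diam Y$ for every $m$, and $x_0=y_0$.

Next choose $L$ so that points agreeing in the coordinates $0,\ldots,L$ are at distance less than $\delta(\epsilon)$. If $x_0=y_0$, then $\varphi^nx$ and $\varphi^ny$ agree in these coordinates for all $n\ge L$. Now apply (S3).
\end{proof}

\section{The subgroupoid $G_0(\Per)$ and the inductive limit}\label{SecLimit}

Fix $\epsilon$ and $L$ as in Lemma \ref{Sandwich}, write $D=D_\epsilon$, and consider the equivalence relation
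\[
N=\{(x,y)\in X^u(\Per)\times X^u(\Per)\mid x_0=y_0\}.
\]
Lemma \ref{Sandwich} and the identity $(\varphi x)_0=g(x_0)$ give
\begin{equation}\label{inclusions}
D\subseteq N\subseteq\Phi^{-L}(D)\subseteq G^s(\Per),\qquad \Phi(N)\subseteq N.
\end{equation}

\begin{definition}\label{DefGzero}
Let $G_0(\Per)$ be the interior of $N$ in $G^s(\Per)$, and write $x\sim_0y$ if $(x,y)\in G_0(\Per)$. For $k\ge0$, let $G_k(\Per)=\Phi^{-k}(G_0(\Per))$.
\end{definition}

\begin{example}
In the $aab/ab$-solenoid, the running example of \cite{DY}, the space $Y$ is a wedge of two circles $a$ and $b$, which $g$ maps along the paths $aab$ and $ab$. Let $\Per$ consist of the fixed point over the wedge point. Then $X^u(\Per)$ is a line tiled by intervals labelled $a$ and $b$, and $x\mapsto x_0$ wraps each tile around the corresponding circle. Any two vertices are $N$-related. Passing to the interior keeps the pairs of vertices whose left tiles have the same label and whose right tiles have the same label.
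\end{example}

\begin{proposition}\label{Gzero}
The set $G_0(\Per)$ is an open subgroupoid of $G^s(\Per)$ that contains $D$, and hence all units. It satisfies $\Phi(G_0(\Per))\subseteq G_0(\Per)$, and its topology is the one inherited from $X^u(\Per)\times X^u(\Per)$.
\end{proposition}

\begin{proof}
Each of the sets
\[
D,\qquad G_0(\Per)^{-1},\qquad G_0(\Per)G_0(\Per),\qquad \Phi(G_0(\Per))
\]
is open and contained in $N$, so each is contained in $G_0(\Per)$. Since $\Phi$ is a homeomorphism for both topologies, Lemma \ref{LocalRelation} shows that they agree on $\Phi^{-L}(D)$. This set contains $G_0(\Per)$ by \eqref{inclusions}.
\end{proof}

Extension by zero embeds $C^*(G_k(\Per))$ isometrically in $C^*(G^s(\Per))$. Indeed, on $C_c(G_k(\Per))$, the regular representation on $\ell^2$ of a $G^s(\Per)$-class is the direct sum of the regular representations of the $G_k(\Per)$-classes inside it. The automorphism $\alpha(f)=f\circ\Phi^{-1}$ of $C^*(G^s(\Per))$ maps $C^*(G_0(\Per))$ into itself by Proposition \ref{Gzero}. We let $\psi$ be its restriction, so that, as in \cite{DY},
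\[
\psi(f)(x,y)=f(\varphi^{-1}x,\varphi^{-1}y).
\]

\begin{theorem}\label{Limit}
The open subgroupoids $G_k(\Per)\cong G_0(\Per)$ increase with $k$, their union is $G^s(\Per)$, and
\[
C^*(G^s(\Per))\cong\varinjlim\,(C^*(G_0(\Per)),\psi).
\]
\end{theorem}

\begin{proof}
The subgroupoids increase because $\Phi(G_0(\Per))\subseteq G_0(\Per)$. They cover $G^s(\Per)$ because $G_k(\Per)\supseteq\Phi^{-k}(D)$. The injective homomorphisms
\[
\alpha^{-k}\colon C^*(G_0(\Per))\to C^*(G^s(\Per))
\]
satisfy $\alpha^{-(k+1)}\circ\psi=\alpha^{-k}$ and have images $C^*(G_k(\Per))$. The union of these images is dense, since each compact subset of $G^s(\Per)$ lies in some $G_k(\Per)$.
\end{proof}

We now check that $G_0(\Per)$ is exactly the groupoid of Deeley and Yashinski. Nothing later depends on this check. Write $\pi_0(x)=x_0$. Their definition involves constants $K_0\in\N$ and $0<\epsilon_Y<\epsilon_X/2$, chosen so that for all $x,y\in X$,
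\begin{equation}\label{constants}
\begin{gathered}
x_0=y_0\ \Longrightarrow\ \varphi^{K_0}y\in X^s(\varphi^{K_0}x,\epsilon_X/2),\\
\varphi^{K_0}(X^u(y,\epsilon_Y))\subseteq X^u(\varphi^{K_0}y,\epsilon_X/2).
\end{gathered}
\end{equation}
(The radius $\epsilon_X/2$ is written $\beta/4$ there. For instance, $K_0=L$ and any small $\epsilon_Y$ will do.) Their relation \cite[Definition 3.4]{DY} is given by the condition in the next proposition. The second half of the proof follows \cite[Lemma 3.7]{DY}.

\begin{proposition}\label{Same}
A pair $(x,y)\in N$ belongs to $G_0(\Per)$ if and only if $\pi_0(X^u(x,\eta))=\pi_0(U)$ for some $0<\eta<\epsilon_Y$ and some open set $U\subseteq X^u(y,\epsilon_Y)$.
\end{proposition}

\begin{proof}
If $(x,y)\in G_0(\Per)$, take an open bisection $W\subseteq N$ containing $(x,y)$. Shrink it so that $s(W)\subseteq X^u(y,\epsilon_Y)$ and $r(W)=X^u(x,\eta)$ with $\eta<\epsilon_Y$. Then $U=s(W)$ works.

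Conversely, suppose $\eta$ and $U$ are given. For each $z\in X^u(x,\eta)$ there is $u\in U$ with $u_0=z_0$. By \eqref{constants},
\[
\varphi^{K_0}u\in X^s(\varphi^{K_0}z,\epsilon_X/2)\cap X^u(\varphi^{K_0}y,\epsilon_X/2),
\]
so $u=\varphi^{-K_0}[\varphi^{K_0}z,\varphi^{K_0}y]$ by (S2). Hence $N$ contains a basic neighborhood \eqref{holonomy} of $(y,x)$, with $k=K_0$. Thus $y\sim_0x$, and so $x\sim_0y$.
\end{proof}

\section{The orbit space $X^u(\Per)/{\sim_0}$}\label{SecQuotient}

\begin{theorem}\label{Quotient}
The quotient map $q\colon X^u(\Per)\to X^u(\Per)/{\sim_0}$ is a local homeomorphism onto a compact, locally Hausdorff space.
\end{theorem}

\begin{proof}
We first argue as in \cite[Lemma 4.2]{CHR}. The map $q$ is open, since $q^{-1}(q(U))=r(G_0(\Per)\cap s^{-1}(U))$. The diagonal is open in $G_0(\Per)$, which carries the product topology. So each point has an open neighborhood $U$ for which $G_0(\Per)\cap(U\times U)$ lies in the diagonal, that is, on which $q$ is injective. Thus $q$ is a local homeomorphism and the quotient is locally Hausdorff.

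As a subset of the compact metric space $X$, the set $X^u(\Per)$ is totally bounded for $d$. Choose a finite set $F\subseteq X^u(\Per)$ such that each $x\in X^u(\Per)$ satisfies $d(x,y)<\delta(\epsilon)$ for some $y\in F$. For such $x$ and $y$, (S2) gives
\[
[x,y]\in X^u(y,\epsilon)\quad\text{and}\quad([x,y],x)\in D\subseteq G_0(\Per).
\]
Hence $q$ maps the compact set $\bigcup_{y\in F}\overline{X^u(y,\epsilon)}$ onto the quotient.
\end{proof}

\section{The Fell algebra $C^*(G_0(\Per))$}\label{SecStructure}

The Dixmier--Douady invariant of a Fell algebra was defined in \cite{HKS}. We need only the following fact about it.

\begin{theorem}[{\cite[Corollary 5.4 and Theorem 6.1]{CHR}}]\label{CHRthm}
Let $q\colon Z\to T$ be a surjective local homeomorphism, with $Z$ second countable, locally compact and Hausdorff. Give $R(q)=\{(x,y)\mid q(x)=q(y)\}$ the topology inherited from $Z\times Z$. Then the full and reduced $C^*$-algebras of $R(q)$ coincide, and this algebra is a Fell algebra with spectrum $T$ and trivial Dixmier--Douady invariant.
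\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
The inductive limit is Theorem \ref{Limit}. By Proposition \ref{Gzero}, we have $G_0(\Per)=R(q)$ as topological groupoids, where $q$ is the local homeomorphism of Theorem \ref{Quotient}. So $C^*(G_0(\Per))$ is a Fell algebra with trivial Dixmier--Douady invariant, and its spectrum is the compact, locally Hausdorff space $X^u(\Per)/{\sim_0}$. It is $C^*$-stable by Theorem \ref{Stable} below.
\end{proof}

\begin{remark}\label{FullReduced}
By Theorem \ref{CHRthm}, the full and reduced norms of each $G_k(\Per)$ agree. On $C_c(G_k(\Per))$, the full norm of $G^s(\Per)$ is at most that of $G_k(\Per)$. Hence the two norms agree for $G^s(\Per)$ as well.
\end{remark}

\appendix

\section{$C^*$-stability}

We now assume that $X$ is infinite and \emph{irreducible}: for all non-empty open sets $U,V\subseteq X$ there is $n\ge0$ with $\varphi^n(U)\cap V\ne\emptyset$. Like \cite[Lemma 4.15]{Tho} and \cite[Appendix A]{DY}, we use the criterion of Hjelmborg and R{\o}rdam.

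\begin{theorem}[{\cite[Theorem 2.1 and Proposition 2.2]{HR}}]\label{HRthm}
Let $A$ be a separable $C^*$-algebra. Suppose that for every positive $a\in A$ and every $\eta>0$ there is $b\in A$ with $\|a-b^*b\|<\eta$ and $(b^*b)(bb^*)=0$. Then $A$ is $C^*$-stable.
\end{theorem}

The dynamical input is the classical existence of homoclinic points, whose proof we include.

\begin{lemma}\label{Homoclinic}
For each $p\in\Per$ there is $p'\in X^u(\Per)\setminus\Per$ with $p'\sim_0p$.
\end{lemma}

\begin{proof}
Let $Q$ be the orbit of $p$. Given $x\in X$ and a small $\rho>0$, irreducibility provides $y\in X$ and $n\ge0$ with $d(y,p)<\delta(\rho)$ and $d(\varphi^ny,x)<\rho$. By (S1) and (S2), the point $\varphi^n[y,p]\in X^u(Q)$ is within $2\rho$ of $x$. So $X^u(Q)$ is dense in $X$, and by symmetry so is $X^s(Q)$.

Since $X$ is infinite, there is $x\notin\Per$. Bracketing a point of $X^s(Q)$ with a point of $X^u(Q)$, both close to $x$, gives $z\in X^s(Q)\cap X^u(Q)$ outside $\Per$. Replacing $z$ by an iterate, we may assume $z\sim_sp$. By Theorem \ref{Limit}, $(z,p)\in G_k(\Per)$ for all large $k$. Choose such a $k$ with $\varphi^kp=p$, and put $p'=\varphi^kz$.
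\end{proof}

\begin{theorem}\label{Stable}
The algebra $C^*(G_0(\Per))$ is $C^*$-stable.
\end{theorem}

\begin{proof}
Distinct periodic points are not stably equivalent, so the $2|\Per|$ points $p$ and $p'$ are all distinct. The union of sufficiently small open bisections around the pairs $(p',p)$ is therefore an open bisection $W\subseteq G_0(\Per)$ with $r(W)\cap s(W)=\emptyset$. Choose $w\in C_c(W)$ equal to $1$ near each $(p',p)$. In the convolution algebra, $w^2=0$, and $w^*w$ is a function on $X^u(\Per)$ that equals $1$ on $U=\bigcup_{p\in\Per}X^u(p,\rho)$ for some small $\rho>0$. The open sets $\varphi^n(U)$ increase with $n$ by (S1), and they cover $X^u(\Per)$ by (S3).

Let $f\in C_c(G_0(\Per))$. Choose $n\ge0$ with $r(\supp f)\cup s(\supp f)\subseteq\varphi^n(U)$, and put $v=\psi^n(w)\in C_c(G_0(\Per))$. Then $v^2=0$, and $v^*v=(w^*w)\circ\varphi^{-n}$ equals $1$ on $\varphi^n(U)$. Hence $v^*vf=f=fv^*v$, and $b=vf$ satisfies
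\[
b^*b=f^*f,\qquad b^2=v(fv^*v)vf=0.
\]
In particular, $(b^*b)(bb^*)=0$. The elements $f^*f$ are dense in the positive cone of $C^*(G_0(\Per))$, so Theorem \ref{HRthm} applies.
\end{proof}

\begin{remark}
The assumptions that $X$ is infinite and irreducible were used only to find the point $z$ in Lemma \ref{Homoclinic}. So all parts of Theorem \ref{Main} other than $C^*$-stability hold for every Wieler solenoid and every $\Per$. In that generality, $C^*(G_0(\Per))$ is $C^*$-stable if and only if each $p\in\Per$ is stably equivalent to another point of $X^u(\Per)$. Such a point can serve as $z$. If there is none, then the regular representation at $p$ is one-dimensional, which rules out $C^*$-stability.
\end{remark}

\end{document}
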